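\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mt}{\operatorname{mt}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the length of zero words in finite matrix monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the matrix form of the \v{C}ern\'y conjecture. For every
$n\geq 12$ we construct two integer $n\times n$ matrices which generate
a finite monoid containing the zero matrix, and whose shortest zero
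product has more than $\lfloor n/6\rfloor^3$ factors. The construction
starts from the action of a monoid on a finite set by partial
transformations. We also reduce the known upper bound for the length of such
a product from $3^{n^2}$ to $n^22^n$ and, for aperiodic monoids, from
$2^{n^2}$ to $n^{O(\log n)}$.
\end{abstract}

\section{Introduction}\label{s1}

Let $\Sigma$ be a finite set of rational $n\times n$ matrices. A word
over $\Sigma$ is called a {\em zero word} if the product of its letters
is the zero matrix. When zero words exist, the length $\mt(\Sigma)$ of a
shortest one is called the {\em mortality threshold} of $\Sigma$. Denote
by $m(n)$ the largest mortality threshold of a set which generates a
{\em finite} monoid.

The interest in this function comes from automata theory. \v{C}ern\'y's
conjecture states that a synchronizing automaton with $n+1$ states has a
reset word of length at most $n^2$, and the automata from \cite{Ce}
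attain this value. Reset words are the zero words of a certain
$n$-dimensional representation, so $m(n)\geq n^2$. The plan to attack
the conjecture by bounding zero words of matrices goes back to Rystsov
\cite{Ry}. It was developed for finite monoids of rational matrices by
Almeida and Steinberg \cite{AS}. By their results, the inequality
$m(n)\leq n^2$, which we call the {\em matrix form} of the conjecture,
would imply both \v{C}ern\'y's conjecture and the more general
\v{C}ern\'y--Pin conjecture. They proved that $m(n)\leq(2n-1)^{n^2}$ and
obtained the bound $2^{n^2}$ for aperiodic monoids. Recently Kiefer and
Ryzhikov \cite{KR} showed that $m(n)\leq 3^{n^2}$. For non-negative
integer matrices Kiefer and Mascle \cite{KM} gave the bound $O(n^5)$. As
far as we know, no lower bound growing faster than $n^2$ has been found.

Is the matrix form of the conjecture true, at least up to a constant
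factor? We show that it is not, already for two generators. We also
improve the upper bound, and obtain
\begin{displaymath}
\lfloor n/6\rfloor^3<m(n)<n^22^n\qquad(n\geq 12).
\end{displaymath}
For aperiodic monoids we prove the quasi-polynomial upper bound
$n^{O(\log n)}$. We do not decide whether $m(n)$ is bounded by a
polynomial.

Our construction resembles an idea which Ganyushkin and Mazorchuk \cite{GM}
used to classify maximal nilpotent subsemigroups. After the radical is
factored out, one lets a finite semigroup act on a set of ``points''
supplied by its minimal idempotents, and reads off from this action which
products are zero. As they observe for $0$-simple semigroups, the maximal
subgroups have no effect on the answer. For a monoid of matrices,
however, the maximal subgroups do affect the dimension. We exploit this
difference. We take an action on about $p^2$ points which is hard to
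annihilate, and attach sixth roots of unity to its transitions so that
the points can be represented by vectors in a space of dimension about
$3p$. The zero words stay the same, while the dimension drops
quadratically.

Section~\ref{s2} fixes the notation and contains two facts from linear
algebra. In Section~\ref{s3} we adapt the radical and the action on
minimal idempotents to matrix monoids, and explain how to pass from an
action back to matrices. The cubic lower bound, which is our main result,
is proved in Section~\ref{s4}. Section~\ref{s5} is devoted to the two
upper bounds. In Section~\ref{s6} we discuss the consequences for
synchronizing automata, for complex matrices, and for some infinite
monoids of integer matrices.

\section{Notation and preliminaries}\label{s2}

Matrices act on row vectors from the right, and $\im(x)$ denotes the
image of a matrix $x$. We write $\Sigma^*$ for the set of all words over
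$\Sigma$ and $|w|$ for the length of a word $w$. When we speak of the
rank, the image or the action of a word, we mean those of the product of
its letters. The empty word corresponds to the identity matrix $1$.

Throughout, $S$ is the monoid generated by $\Sigma$. We assume that
$0\in S$ and, unless stated otherwise, that $S$ is finite. The monoid $S$
is {\em irreducible} if $0$ and $\Q^n$ are its only invariant subspaces.
It is {\em aperiodic} if all its subgroups are trivial. In the latter
case every $x\in S$ satisfies $x^{j+1}=x^j$ for some $j$, so all
eigenvalues of $x$ belong to $\{0,1\}$.

Adding a zero row and a zero column to each generator does not change
the zero words. Hence the function $m$ is non-decreasing.

The following two lemmas are standard. By an {\em affine combination} we
mean a linear combination whose coefficients add up to $1$.

\begin{lemma}\label{affine}
Let $\Sigma^*$ act linearly on a vector space of dimension $D$, and let
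$y$ be a vector. Then every $yw$, $w\in\Sigma^*$, is an affine
combination of the vectors $yv$ with $|v|\leq D$.
\end{lemma}

\begin{proof}
Let $A_j$ be the affine hull of $\{yv:|v|\leq j\}$. These affine
subspaces form an increasing chain and have dimensions between $0$ and
$D$. So $A_j=A_{j+1}$ for some $j\leq D$. Then $A_ja\subset A_j$ for
every letter $a$, and hence $A_j$ contains all the vectors $yw$.
\end{proof}

\begin{lemma}\label{lattice}
A finite monoid $T$ of linear operators on a finite-dimensional rational
vector space consists of integer matrices in a suitable basis.
\end{lemma}

\begin{proof}
Fix a basis and consider the additive group generated by the images of
its vectors under all elements of $T$. This group is finitely generated,
invariant under $T$, and spans the space. Any $\Z$-basis of it has the
required property.
\end{proof}

\section{The radical and the minimal idempotents}\label{s3}

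Following \cite{GM}, we define the {\em radical} $R(S)$ as the set of all
$x\in S$ for which the ideal $SxS$ is nilpotent. Choose a maximal chain
\begin{displaymath}
0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_l=\Q^n
\end{displaymath}
of invariant subspaces. Let $\Sigma_i$ be the set of operators induced by
$\Sigma$ on $V_i/V_{i-1}$, and let $S_i$ be the irreducible monoid which
it generates. The second part of the next lemma is the reduction used in
\cite{AS}.

\begin{lemma}\label{radical}
The following holds, whether or not $S$ is finite.
\begin{enumerate}[(a)]
\item $R(S)$ consists of the elements which act as zero on all
$V_i/V_{i-1}$.
\item $\mt(\Sigma)\leq\mt(\Sigma_1)+\dots+\mt(\Sigma_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements which act as zero on all the factors form an ideal whose
$l$-th power is $0$. Conversely, let $I$ be a nilpotent ideal and
$U=V_i/V_{i-1}$. The span of $UI$ is invariant, and it differs from $U$
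because $I$ is nilpotent. Hence it is $0$. This proves (a).

If $w_i$ acts as zero on $V_i/V_{i-1}$, then $V_iw_i\subset V_{i-1}$.
Therefore $w_lw_{l-1}\cdots w_1$ is a zero word, which gives (b).
\end{proof}

Assume now that $S$ is irreducible, so that $R(S)=\{0\}$. Let $r$ be the
least rank of a non-zero element of $S$. We call the idempotents of rank
$r$ {\em minimal}, and denote by $\Omega(S)$ the set of their images. The
next proposition is the matrix version of the action considered in
\cite{GM}. The structure behind it is classical, and is also used in
\cite{KR}.

\begin{proposition}\label{action}
Let $S$ be irreducible.
\begin{enumerate}[(a)]
\item The image of every element of rank $r$ belongs to $\Omega(S)$.
\item If $W\in\Omega(S)$ and $x\in S$, then $Wx\in\Omega(S)$ or $Wx=0$.
\item The members of $\Omega(S)$ span $\Q^n$. In particular, $x=0$ if
and only if $Wx=0$ for all $W\in\Omega(S)$.
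\end{enumerate}
\end{proposition}

\begin{proof}
Let $y$ have rank $r$ and put $W=\im(y)$. Since $WS$ spans $\Q^n$, there
is $s\in S$ with $Wsy\neq 0$. Then $ysy\neq 0$, so $ysy$ has rank $r$ and
$Wsy=W$. Also $\im(sy)\subset W$. Hence the idempotent power of $sy$ has
image $W$, which proves (a).

If $W=\im(e)$ for a minimal idempotent $e$, then $Wx=\im(ex)$, and $ex$
has rank $r$ or $0$. So (b) follows from (a). By (a) and (b), the span of
$\Omega(S)$ is a non-zero invariant subspace, and (c) follows.
\end{proof}

Thus $S$ acts on $\Omega(S)$ by partial transformations, where $Wx$ is
regarded as undefined if it equals $0$. This action determines the zero
words.

\begin{corollary}\label{points}
If $S$ is irreducible, then $\mt(\Sigma)\leq n\,|\Omega(S)|$.
\end{corollary}

\begin{proof}
A shortest word which sends a given $W\in\Omega(S)$ to $0$ visits no
member of $\Omega(S)$ twice, so it has length at most $|\Omega(S)|$.
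Choose at most $n$ members of $\Omega(S)$ which span $\Q^n$, and send
their current images to $0$ one after another.
\end{proof}

So, to get past the quadratic bound, we need an action in which the
number of points is much larger than the dimension. We will choose the
action first and find the matrices afterwards.

Let the letters of a finite alphabet act on a finite set $\Omega$ by
partial transformations. We say that a word {\em kills} $\Omega$ if it is
defined at no point of $\Omega$. Let $K$ be a field and $G$ a finite
subgroup of its multiplicative group. A {\em realization} of the action
over $(K,G)$ is a $K$-space $U$ on which the letters act linearly,
together with non-zero vectors $z(x)$, $x\in\Omega$, such that:
\begin{enumerate}[(I)]
\item\label{c1} the vectors $z(x)$ span $U$;
\item\label{c2} $z(x)a\in G\,z(xa)$ whenever the letter $a$ is defined at
$x$;
\item\label{c3} $z(x)a=0$ whenever the letter $a$ is not defined at $x$.
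\end{enumerate}

\begin{lemma}\label{realization}
In any realization the letters generate a finite monoid of operators. A
word acts on $U$ as zero if and only if it kills $\Omega$.
\end{lemma}

\begin{proof}
The finite set $\{0\}\cup\{\gamma z(x):\gamma\in G,\ x\in\Omega\}$ is
invariant under all letters and spans $U$. An operator from the monoid is
determined by its restriction to this set, so the monoid is finite.

By induction on the length, \eqref{c2} and \eqref{c3} hold for all words.
As the vectors $z(x)$ are non-zero, $z(x)w=0$ holds exactly when $w$ is
not defined at $x$. It remains to use \eqref{c1}.
\end{proof}

\section{Long zero words}\label{s4}

Fix integers $p,q,k\geq 2$ with $p$ and $q$ coprime, and let
\begin{displaymath}
\Omega=\{g_t:t\in\Z/pq\Z\}\cup\{h_1,\dots,h_{k-1}\}.
\end{displaymath}
We let two letters, $a$ and $b$, act on $\Omega$ as follows:
\begin{equation}\label{eqaction}
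\begin{array}{lll}
g_ta=g_{t+1},\quad & g_tb=h_1\ \ (t\neq-1), & g_{-1}b\text{ is undefined},\\[1mm]
h_ia=h_i, & h_ib=h_{i+1}\ \ (i<k-1),\quad & h_{k-1}b=g_0.
\end{array}
\end{equation}
One may think of $h_1,\dots,h_{k-1}$ as a queue in front of a long
corridor. The letter $b$ admits the next point to the corridor. At the
same time it returns the previous one to the queue, unless that point has
reached the end. A long path which admits one point at a time is a known
device for automata with a sink, see \cite{Ma,AV}. The new ingredient is
Proposition~\ref{small}.

\begin{lemma}\label{kill}
A shortest word which kills $\Omega$ has length $kpq+1$.
\end{lemma}

\begin{proof}
Put $h_0=g_0$ and $C=\{h_0,h_1,\dots,h_{k-1}\}$, with the indices taken
modulo $k$. Then $\Omega b=C$. For $t\geq 0$ the word $a^tb$ sends every
$h_i\in C$ to $h_{i+1}$, with one exception: if $t\equiv-1\pmod{pq}$,
then it is not defined at $h_0$.

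Suppose that $w$ kills $\Omega$. Since $a$ is a permutation, $w$ contains
$b$, and we can write
\begin{displaymath}
w=a^{t_0}b\cdot(a^{t_1}b)\cdots(a^{t_j}b)\cdot a^{t_{j+1}}.
\end{displaymath}
The prefix $a^{t_0}b$ maps $\Omega$ onto $C$, which has $k$ points. Each
bracket acts on $C$ as a partial injection. It removes at most one point,
and can do so only if $t_i\equiv-1\pmod{pq}$. The last factor removes
nothing. Hence at least $k$ brackets have length at least $pq$, and
$|w|\geq kpq+1$.

The word $b(a^{pq-1}b)^k$ has length $kpq+1$. It kills $\Omega$, because
each point of $C$ is located at $h_0$ at the beginning of one of its $k$
brackets.
\end{proof}

Let $\omega$ be a primitive third root of unity, $K=\Q(\omega)$, and
$G=\{\pm1,\pm\omega,\pm\omega^2\}$. The property of $G$ which we need is
that it contains two elements together with their sum:
$\omega+\omega^2=-1$.

\begin{proposition}\label{small}
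The action \eqref{eqaction} has a realization over $(K,G)$ of dimension
$p+q+k-2$.
\end{proposition}

\begin{proof}
Consider the $K$-space with the basis
\begin{displaymath}
u_i\ \ (i\in\Z/p\Z),\qquad v_j\ \ (j\in\Z/q\Z),\qquad y_1,\dots,y_{k-1}.
\end{displaymath}
Let $a$ act by $u_ia=u_{i+1}$, $v_ja=v_{j+1}$ and $y_ia=y_i$. Let $b$ act
by
\begin{displaymath}
\begin{array}{ll}
u_ib=\omega\,y_1\ \ (i\neq-1), & u_{-1}b=0,\\[1mm]
v_jb=\omega^2y_1\ \ (j\neq-1), & v_{-1}b=0,\\[1mm]
y_ib=y_{i+1}\ \ (i<k-1),\qquad & y_{k-1}b=u_0+v_0.
\end{array}
\end{displaymath}
Put $z(h_i)=y_i$ for $1\leq i\leq k-1$ and $z(g_t)=u_t+v_t$, where $t$ is
reduced modulo $p$ and modulo $q$ respectively.

Condition \eqref{c2} clearly holds for the letter $a$, and for the letter
$b$ at $h_1,\dots,h_{k-1}$. At the remaining points we have
\begin{displaymath}
z(g_t)b=\begin{cases}
-y_1, & t\not\equiv-1\ (\mathrm{mod}\ p),\ \ t\not\equiv-1\ (\mathrm{mod}\ q),\\
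\omega\,y_1, & t\not\equiv-1\ (\mathrm{mod}\ p),\ \ t\equiv-1\ (\mathrm{mod}\ q),\\
\omega^2y_1, & t\equiv-1\ (\mathrm{mod}\ p),\ \ t\not\equiv-1\ (\mathrm{mod}\ q),\\
0, & t\equiv-1\ (\mathrm{mod}\ p),\ \ t\equiv-1\ (\mathrm{mod}\ q).
\end{cases}
\end{displaymath}
Since $p$ and $q$ are coprime, the last case occurs exactly for
$g_t=g_{-1}$. Thus \eqref{c2} and \eqref{c3} hold everywhere. It follows
that the span $U$ of the vectors $z(x)$ is invariant, and is a
realization.

By the Chinese remainder theorem, the vectors $z(g_t)$ are all the sums
$u_i+v_j$. These sums span the space of all
$\sum\alpha_iu_i+\sum\beta_jv_j$ with $\sum\alpha_i=\sum\beta_j$, which
has dimension $p+q-1$. Hence $\dim_KU=(p+q-1)+(k-1)$.
\end{proof}

\begin{remark}
The group $G$ is essential here. Consider a realization of
\eqref{eqaction} in characteristic zero with the trivial group, and
suppose that $\sum_tc_tz(g_t)=0$. Applying $a^sb$ gives
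$\sum_tc_t=c_{-1-s}$ for every $s$, which forces all $c_t$ to vanish. So
such a realization has dimension at least $pq$.
\end{remark}

We can now prove our main result.

\begin{theorem}\label{main}
Let $p,q,k\geq2$, with $p$ and $q$ coprime, and let $n=2(p+q+k-2)$. There
are two integer $n\times n$ matrices which generate a finite monoid
containing $0$, and whose mortality threshold equals $kpq+1$.
\end{theorem}

\begin{proof}
Take the realization $U$ from Proposition~\ref{small}. By
Lemma~\ref{realization} and Lemma~\ref{kill}, the operators $a$ and $b$
generate a finite monoid, and their shortest zero word has length
$kpq+1$. Since $[K:\Q]=2$, the space $U$ has dimension $n$ over $\Q$. By
Lemma~\ref{lattice}, both operators have integer matrices in some
$\Q$-basis of $U$.
\end{proof}

\begin{corollary}\label{cubic}
For all $n\geq12$ we have $m(n)>\lfloor n/6\rfloor^3$. In particular,
there is no constant $c$ such that $m(n)\leq cn^2$ for all $n$.
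\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $p=k=\lfloor n/6\rfloor$ and $q=p+1$. The
matrices have size $6p-2\leq n$, and their threshold is $p^2(p+1)+1$. Add
zero rows and columns to reach the size $n$.
\end{proof}

\begin{remark}
A concrete counterexample to $m(n)\leq n^2$ is given by $p=34$ and
$q=k=35$. Here $n=204$, and the threshold is $41651$, while
$n^2=41616$.
\end{remark}

\section{Short zero words}\label{s5}

In Section~\ref{s4} everything was decided by the operators which the
words ending in $b$ induce on $\im(b)$. For the upper bounds we study the
same operators with an arbitrary word $u$ in place of $b$. Joining copies
of one word by short words found through linear algebra is also a step in
\cite{KM}. Non-negativity, on which that argument relies, is replaced here
by an invariant quadratic form.

\begin{lemma}\label{drop}
Let $u$ be a word which is not a zero word. Then there is a word $v$ with
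$|v|\leq n(n+1)/2$ and $\rank(uvu)<\rank(u)$.
\end{lemma}

\begin{proof}
Put $V=\im(u)$ and $N=n(n+1)/2$. The restrictions to $V$ of those
$s\in S$ which satisfy $Vs=V$ form a finite group. By averaging, we find
a positive definite quadratic form $Q$ on $V$ which is invariant under
this group. Fix $0\neq x\in V$.

Suppose that $\rank(uvu)=\rank(u)$ whenever $|v|\leq N$. For such $v$ we
have $Vvu=V$, and hence
\begin{equation}\label{eqform}
Q(xvu)=Q(x).
\end{equation}
Let $B$ be the symmetric matrix of the quadratic form $y\mapsto Q(yu)$ on
$\Q^n$. The monoid $\Sigma^*$ acts linearly on the $N$-dimensional space
of symmetric matrices by $Y\mapsto v^{T}Yv$. The left hand side of
\eqref{eqform} equals $\tr\bigl(v^{T}(x^{T}x)v\,B\bigr)$, so it is a
linear function of the image of $x^{T}x$ under $v$. By
Lemma~\ref{affine}, equality \eqref{eqform} therefore holds for all words
$v$. For a zero word it gives $Q(x)=0$, a contradiction.
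\end{proof}

\begin{theorem}\label{upper}
For all $n$ we have $m(n)\leq(2^n-1)\,n(n+1)/2<n^22^n$.
\end{theorem}

\begin{proof}
Let $u_0$ be the empty word. As long as $u_i$ is not a zero word, put
$u_{i+1}=u_iv_iu_i$, with $v_i$ given by Lemma~\ref{drop}. The rank
decreases at each step, so there are at most $n$ steps. By induction,
$|u_i|\leq(2^i-1)\,n(n+1)/2$.
\end{proof}

\begin{remark}
The quadratic bound in Lemma~\ref{drop} has the right order of magnitude.
For the matrices of Section~\ref{s4}, the proof of Lemma~\ref{kill} shows
that $\rank(bvb)<\rank(b)$ is possible only if $|v|\geq pq-1$. For the
parameters used in Corollary~\ref{cubic} this is about $n^2/36$.
\end{remark}

In an aperiodic monoid we can halve the rank at polynomial cost. The
proof uses the fact that a non-singular integer matrix with bounded
eigenvalues cannot have many very small ones. We take this idea from
L\"uck's proof of his approximation theorem \cite{Lu}.

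\begin{lemma}\label{halve}
Let $T$ be a finite monoid of operators on a rational vector space of
dimension $d\geq1$, all of whose elements have their eigenvalues in
$\{0,1\}$. Let $\Delta\subset T$, and assume that $0$ is an affine
combination of elements of $\Delta$. Then some product of at most
$2^{10}d^7$ elements of $\Delta$ has rank at most $d/2$.
\end{lemma}

\begin{proof}
By assumption, the identity operator is a linear combination of the
operators $1-a$, $a\in\Delta$. The polarization of the determinant,
\begin{displaymath}
P(X_1,\dots,X_d)=\sum_{I\subset\{1,\dots,d\}}(-1)^{d-|I|}
\det\Bigl(\sum_{i\in I}X_i\Bigr),
\end{displaymath}
is multilinear and satisfies $P(1,\dots,1)=d!$. Hence
$P(1-a_1,\dots,1-a_d)\neq0$ for some $a_1,\dots,a_d\in\Delta$. So there
is a non-empty set $I$ for which $Z=\sum_{i\in I}(1-a_i)$ is invertible.
By Lemma~\ref{lattice}, $\det Z$ is an integer, and thus $|\det Z|\geq1$.

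Put $A=\frac{1}{|I|}\sum_{i\in I}a_i$, and let
$\lambda_1,\dots,\lambda_d$ be the complex eigenvalues of $A$, listed
with multiplicities. All powers of $A$ lie in the convex hull of the
finite set $T$, so $|\lambda_j|\leq1$. Since $1-A=Z/|I|$, we have
\begin{displaymath}
\prod_{j=1}^d|1-\lambda_j|\geq d^{-d}.
\end{displaymath}
Let $\delta=(2d)^{-3}$, and let $s$ be the number of indices $j$ with
$|1-\lambda_j|\leq\delta$. The product above is at most $\delta^s2^d$.
Therefore $(2d)^{3s}\leq(2d)^d$, that is, $s\leq d/3$.

For each of the other indices the parallelogram law gives
\begin{displaymath}
\Bigl|\frac{1+\lambda_j}{2}\Bigr|^2
=\frac{1+|\lambda_j|^2}{2}-\frac{|1-\lambda_j|^2}{4}
\leq1-\frac{\delta^2}{4}.
\end{displaymath}
Put $M=16\delta^{-2}=2^{10}d^6$. Then
$(1-\delta^2/4)^{M/2}\leq e^{-2}<1/4$, and hence
\begin{displaymath}
\tr\Bigl(\Bigl(\frac{1+A}{2}\Bigr)^{M}\Bigr)\leq s+\frac{d-s}{4}\leq\frac d2.
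\end{displaymath}
The operator under the trace is a convex combination of products of at
most $M$ elements of $\Delta$. So one of these products, say $x$,
satisfies $\tr(x)\leq d/2$. As the eigenvalues of $x$ are $0$ and $1$, we
have $\rank(x^d)=\tr(x)$. Thus $x^d$ is the required product.
\end{proof}

\begin{theorem}\label{aperiodic}
If $S$ is aperiodic, then
\begin{displaymath}
\mt(\Sigma)\leq n^2\,(2^{11}n^7)^{\log_2(2n)}=n^{O(\log n)}.
\end{displaymath}
\end{theorem}

\begin{proof}
Let $\Sigma^*$ act on the space of all $n\times n$ matrices by right
multiplication. By Lemma~\ref{affine}, applied to the identity matrix,
$0$ is an affine combination of the matrices of words of length at most
$n^2$.

Let $u$ be a word of rank $d\geq1$, and $V=\im(u)$. Denote by $T$ the
monoid of the restrictions to $V$ of those $s\in S$ which satisfy
$Vs\subset V$. It is finite, and its elements have their eigenvalues in
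$\{0,1\}$. Let $\Delta\subset T$ consist of the restrictions of the words
$vu$ with $|v|\leq n^2$. By the first paragraph, $0$ is an affine
combination of elements of $\Delta$. Lemma~\ref{halve} now provides a
word
\begin{displaymath}
u'=u(v_1u)\cdots(v_ju),\qquad j\leq2^{10}d^7,\quad|v_i|\leq n^2,
\end{displaymath}
of rank at most $d/2$. Its length satisfies
\begin{displaymath}
|u'|+n^2\leq(j+1)(|u|+n^2)\leq2^{11}n^7(|u|+n^2).
\end{displaymath}
Start with the empty word and repeat this step. After at most
$\lfloor\log_2n\rfloor+1\leq\log_2(2n)$ steps the rank is $0$, and the
bound follows.
\end{proof}

\begin{question}
Is $m(n)=O(n^3)$? Does a quasi-polynomial bound, at least, hold without
the assumption of aperiodicity?
\end{question}

\section{Applications}\label{s6}

\subsection{Synchronizing automata}

The letters of an automaton with $n+1$ states act on the space spanned by
the states. They preserve the $n$-dimensional subspace spanned by the
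differences of states, and a word is a reset word exactly when it acts on
this subspace as zero. So a synchronizing automaton with $n+1$ states has
a reset word of length at most $m(n)$.

A cubic bound for reset words has been known since \cite{Pi}. By
Corollary~\ref{cubic}, its order of magnitude cannot be improved by any
estimate which is valid for all finite monoids of rational matrices. A
proof of \v{C}ern\'y's conjecture by this route must use more about the
representation than its dimension and the finiteness of the monoid. Our
examples do not contradict the conjecture itself: with a sink added, the
action \eqref{eqaction} is an automaton with $pq+k$ states.

\subsection{Complex matrices}

Define $m_{\mathbb C}(n)$ in the same way as $m(n)$, but for complex
matrices.

\begin{proposition}
For $n\geq6$ we have $\lfloor n/3\rfloor^3<m_{\mathbb C}(n)<n^22^n$.
\end{proposition}

\begin{proof}
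Take $p=k=\lfloor n/3\rfloor$ and $q=p+1$. Proposition~\ref{small} gives
complex matrices of size $3p-1\leq n$, and the lower bound follows from
Lemma~\ref{realization} and Lemma~\ref{kill}.

For the upper bound, repeat the proof of Lemma~\ref{drop} with an
invariant positive definite Hermitian form. The symmetric matrices are
replaced by the Hermitian ones, which form a real vector space of
dimension $n^2$. This gives $|v|\leq n^2$, and the proof of
Theorem~\ref{upper} yields $m_{\mathbb C}(n)\leq(2^n-1)n^2$.
\end{proof}

\subsection{Integer matrices with bounded eigenvalues}

Lemma~\ref{radical} extends the upper bound to a class of monoids which
need not be finite.

\begin{proposition}
Let $\Sigma$ be a finite set of integer $n\times n$ matrices such that
all eigenvalues of all products have absolute value at most $1$. If
$\Sigma$ has a zero word, then it has one of length less than $n^22^n$.
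\end{proposition}

\begin{proof}
We use the notation of Section~\ref{s3} and put
$n_i=\dim V_i/V_{i-1}$. The trace of an element of $S_i$ is rational, and
it is a sum of $n_i$ algebraic integers of absolute value at most $1$.
Hence it is an integer between $-n_i$ and $n_i$.

The algebra spanned by $S_i$ has a faithful simple module, so it is
semisimple. As the characteristic is zero, the form $\tr(xy)$ is
non-degenerate on this algebra. Choose a basis $y_1,\dots,y_j$ of the
algebra inside $S_i$. Then an element $x\in S_i$ is determined by the
bounded integers $\tr(xy_1),\dots,\tr(xy_j)$, so $S_i$ is finite. Now
Lemma~\ref{radical} and Theorem~\ref{upper} give
$\mt(\Sigma)<\sum_in_i^22^{n_i}\leq n^22^n$.
\end{proof}

\end{document}
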